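\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lesssim}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[The optimal weak type $(1,1)$ criterion]{The optimal weak type $(1,1)$ criterion for singular integrals with rough kernel}
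\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding and Lai proved that an $L^2$ bounded operator with kernel $\Om(x-y)K(x,y)$ is of weak type $(1,1)$ when $\Om\in L\log L(\Sp)$ and $K$ is a H\"older regular standard kernel. We find the exact regularity that this criterion requires. If $K$ has modulus of continuity $\om_1$ in $x$ and $\om_2$ in $y$, then the criterion is valid if and only if
\[
\int_0^1\om_1(t)^2\log\frac1t\,\frac{dt}t<\infty\qquad\text{and}\qquad\int_0^1\om_2(t)\,\frac{dt}t<\infty .
\]
The first condition is strictly weaker than the Dini condition. Under the same two conditions the criterion applies to maximal truncations, variations and jumps. We also show that the $L^2$ bound of the operator alone gives the weak type $(1,1)$ of its maximal truncation precisely when both moduli are Dini.
\end{abstract}

\maketitle

\section{Introduction}

A basic principle of Calder\'on--Zygmund theory is that an $L^2$ bounded singular integral with a sufficiently regular kernel is of weak type $(1,1)$. This paper concerns the form which the principle takes when the kernel contains a rough factor.

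Let $d\ge2$, and let $\Om$ be homogeneous of degree zero on $\R^d\setminus\{0\}$ and integrable on $\Sp$. If $\Om\in L\log L(\Sp)$ has mean zero, convolution with $\mathrm{p.v.}\,\Om(x)|x|^{-d}$ is bounded on $L^p$, $1<p<\infty$, by a theorem of Calder\'on and Zygmund \cite{CZ}. Its weak type $(1,1)$ was obtained in the plane by Christ and Rubio de Francia \cite{CR} and, for $\Om\in L^q$ with $q>1$, by Hofmann \cite{Hof88}, following work of Christ \cite{Chr}. Seeger \cite{See} proved it in all dimensions.

The Calder\'on commutator and its relatives are not convolutions. They have the form
\begin{equation}\label{e:T}
Tf(x)=\mathrm{p.v.}\int_{\R^d}\Om(x-y)K(x,y)f(y)\,dy ,
\end{equation}
where $K$ has some regularity. To measure it, we call $\om:[0,\infty)\to[0,\infty)$ a \emph{modulus} if it is nondecreasing and subadditive, with $\om(0)=0<\om(1)$. A modulus is \emph{Dini} if $\int_0^1\om(t)\,dt/t<\infty$. We write $K\in\K(\om_1,\om_2)$ if $K$ is measurable and
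\begin{equation}\label{e:K}
\begin{aligned}
|K(x,y)|&\le C|x-y|^{-d},\\
|K(x,y)-K(x',y)|&\le C\,\om_1\Big(\frac{|x-x'|}{|x-y|}\Big)|x-y|^{-d},&&\quad 2|x-x'|<|x-y|,\\
|K(x,y)-K(x,y')|&\le C\,\om_2\Big(\frac{|y-y'|}{|x-y|}\Big)|x-y|^{-d},&&\quad 2|y-y'|<|x-y|.
\end{aligned}
\end{equation}
The least such $C$ is denoted by $\|K\|$. Ding and Lai established the following criterion.

\begin{thmA}[\cite{DL}]
Let $\Om\in L\log L(\Sp)$ and $K\in\K(t^\gamma,t^\gamma)$ for some $0<\gamma\le1$. If $T$ is bounded on $L^2(\R^d)$, then $T$ is of weak type $(1,1)$.
\end{thmA}

They asked whether the same is true of the maximal truncation
\[
T_*f(x)=\sup_{t>0}|T^tf(x)|,\qquad T^tf(x)=\int_{|x-y|>t}\Om(x-y)K(x,y)f(y)\,dy .
\]
For $K=|x-y|^{-d}$ this was settled by Lai \cite{Lai}, and Bhojak and Shrivastava \cite{BS} obtained the corresponding jump and variation inequalities. The general question was recently answered by Lai and Xu.

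\begin{thmB}[\cite{LX}]
Let $\Om$ and $K$ be as in Theorem A. If $T_*$ is bounded on $L^2(\R^d)$, then $T_*$ is of weak type $(1,1)$.
\end{thmB}

A further extension of Theorem A, also for H\"older regular $K$, is given in \cite{LLS}. When $\Om\equiv1$ the classical theory needs much less. The weak type of $T$ follows from a Dini condition in $y$, with no regularity in $x$. If $K$ is Dini in both variables, Cotlar's inequality makes any assumption on $T_*$ unnecessary. It is therefore natural to ask how much regularity is really needed when $\Om$ is rough, and whether the hypothesis on $T_*$ in Theorem B can be replaced by the $L^2$ boundedness of $T$. We answer both questions for all pairs of moduli.

In our positive results principal values need not exist. It is enough that $T$ be a bounded linear operator on $L^2$ such that, for compactly supported $f\in L^2$, $Tf(x)$ equals the integral in \eqref{e:T} for a.e.\ $x$ outside the support of $f$. For a function $F$ on $(0,\infty)$ put
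\[
\|F\|_{V_\rho}=\sup_{t_0<\dots<t_N}\Big(\sum_i|F(t_i)-F(t_{i-1})|^\rho\Big)^{1/\rho},
\]
and let $N_\sigma(F)$ be the supremum of those $N$ for which there are $s_1<t_1\le\dots\le s_N<t_N$ with $|F(t_i)-F(s_i)|>\sigma$ for all $i$. Taking $F(t)=T^tf(x)$, we define $V_\rho f(x)=\|F\|_{V_\rho}$ and $\mathcal J_\sigma f(x)=\sigma N_\sigma(F)^{1/2}$.

\begin{theorem}\label{t:main}
Let $\Om\in L\log L(\Sp)$ and $K\in\K(\om_1,\om_2)$, where $\om_2$ is Dini and
\begin{equation}\label{e:sq}
\int_0^1\om_1(t)^2\log\frac1t\,\frac{dt}t<\infty .
\end{equation}
Let $\mathcal T$ be one of the operators $T$, $T_*$, $V_\rho$ $(1<\rho<\infty)$. If $\mathcal T$ is bounded on $L^2(\R^d)$ with norm $\mathcal B$, then for all $\lambda>0$
\[
\lambda\,|\{|\mathcal Tf|>\lambda\}|\lc\big(\mathcal B+\|K\|\,\|\Om\|_{L\log L}\big)\|f\|_1 .
\]
If $\sup_\sigma\|\mathcal J_\sigma f\|_2\le\mathcal B\|f\|_2$ for all $f\in L^2$, the same estimate holds for $\mathcal J_\sigma$, uniformly in $\sigma>0$.
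\end{theorem}

By Cauchy condensation,
\begin{equation}\label{e:cond}
\eqref{e:sq}\iff\sum_{n\ge1}n\,\om_1(2^{-n})^2<\infty\iff\big(2^p\om_1(2^{-2^p})\big)_{p\ge0}\in\ell^2,
\end{equation}
whereas $\om_1$ is Dini exactly when the last sequence lies in $\ell^1$. Thus \eqref{e:sq} is weaker than the Dini condition. For instance, a modulus equal to $(\log\frac1t)^{-1}(\log\log\frac1t)^{-\beta}$ near $0$ satisfies \eqref{e:sq} for $\beta>1/2$, and is Dini only for $\beta>1$.

\begin{theorem}\label{t:cot}
Let $\Om\in L\log L(\Sp)$ and $K\in\K(\om_1,\om_2)$, where $\om_1$ and $\om_2$ are Dini. If $T$ is bounded on $L^2(\R^d)$, then $T_*$ is bounded on $L^2(\R^d)$ and of weak type $(1,1)$. Both norms are $\lc\|T\|_{2\to2}+\|K\|\,\|\Om\|_{L\log L}$.
\end{theorem}

None of the conditions on $\om_1$, $\om_2$ and $\Om$ can be relaxed, even when the others are strengthened. Below, $t$ stands for the Lipschitz modulus.

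\begin{theorem}\label{t:sharp}
Let $\om$ be a modulus. In each of the cases {\rm(i)--(iii)} there is a kernel $K$ in the indicated class for which the operator \eqref{e:T} and $T_*$ are bounded on $L^2(\R^d)$, but neither is of weak type $(1,1)$.
\begin{itemize}
\item[(i)] $\om$ violates \eqref{e:sq}, $\Om$ is a suitable continuous function on $\Sp$, and $K\in\K(\om,t)$. Here $K$ can be chosen to satisfy H\"ormander's integral condition in both variables.
\item[(ii)] $\om$ is not Dini, $\Om\equiv1$, and $K\in\K(t,\om)$.
\item[(iii)] $\Om$ is any nonnegative function in $L^1\setminus L\log L$ which equals $1$ outside the cap $\{\theta_1>1/2\}$, and $K\in\K(t,t)$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(iv)] If $\om$ is not Dini and $\Om\equiv1$, there is $K\in\K(\om,t)$ such that the operator \eqref{e:T} is bounded on $L^2(\R^d)$, while $T_*$ is not of weak type $(p,p)$ for any $1\le p<\infty$.
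\end{itemize}
\end{theorem}

The sharpness of $L\log L$ for $L^2$ bounded convolution operators is due to Bhojak \cite{Bho}. We include (iii) because it comes from the same construction as (i) and (ii), and because it completes the following characterization.

\begin{corollary}\label{c:iff}
Let $X$ be a rearrangement invariant Banach function space on $\Sp$, and let $\om_1,\om_2$ be moduli. Consider the following assertions, each made for all $\Om\in X$ and all $K\in\K(\om_1,\om_2)$.
\begin{itemize}
\item[(a)] If $T$ is bounded on $L^2$, then $T$ is of weak type $(1,1)$.
\item[(b)] If $T_*$ is bounded on $L^2$, then $T_*$ is of weak type $(1,1)$.
\item[(c)] If $T$ is bounded on $L^2$, then $T_*$ is of weak type $(1,1)$.
\end{itemize}
Each of {\rm(a)} and {\rm(b)} holds if and only if $X\subset L\log L$, $\om_1$ satisfies \eqref{e:sq} and $\om_2$ is Dini. Assertion {\rm(c)} holds if and only if $X\subset L\log L$ and both moduli are Dini.
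\end{corollary}

Let us explain the origin of \eqref{e:sq}. An oscillation of $K$ in $x$ can cancel an oscillation of $\Om$ of the same frequency and leave a term with nonzero mean. For frequencies between $2^{2^p}$ and $2^{2^{p+1}}$ this term has size at most $\om_1(2^{-2^p})$ times the $L^1$ norm of the corresponding part of $\Om$, and an atom feels it on about $2^p$ scales. For $\Om\in L\log L$ these $L^1$ norms form an $\ell^2$ sequence, and nothing better is true for continuous $\Om$. Duality leads to \eqref{e:cond}.

Once this term is removed, what remains decays exponentially. Here we use Seeger's microlocal decomposition \cite{See}, together with a mollification of $K$ as in \cite{DL}. Our mollification is at the much finer relative scale $2^{-n^2}$, so the microlocal argument reaches only very high frequencies, and the intermediate ones are treated by a square function. The idea of handling truncations by grouping scales according to a counting function goes back to Krause and Lacey \cite{KL} and to Lai \cite{Lai}. We use a Lipschitz version of it, which is absorbed into $K$ and needs no Rademacher--Menshov theorem. The counterexamples repeat one operator on many widely separated scales and rest on the law of large numbers.

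Section \ref{s:2} reduces Theorem \ref{t:main} to three lemmas, which are proved in Sections \ref{s:3} and \ref{s:4}. Theorem \ref{t:cot} is proved in Section \ref{s:5}, and Theorem \ref{t:sharp} and Corollary \ref{c:iff} in Section \ref{s:6}. Section \ref{s:7} contains applications, and Section \ref{s:8} two questions.

\subsection*{Notation}
Constants implicit in $\lc$ and $\approx$ may depend on $d,\om_1,\om_2,\rho$. We use the Luxemburg norm on $L\log L$, so $\|\Om\|_{L\log L}\le1$ means $\int_{\Sp}|\Om|\log(e+|\Om|)\le1$. A cube $Q$ has center $c_Q$ and side $\ell(Q)$, and $\mathcal D_k$ is the set of dyadic cubes of side $2^k$. Fix a smooth radial $\eta\ge0$, supported in the unit ball, with $\int\eta=1$. For $k\in\R$, $P_k$ is convolution with $2^{-kd}\eta(2^{-k}\cdot)$. We write $M$ for the Hardy--Littlewood maximal operator, $M_\theta$ for the centered one-dimensional maximal operator in the direction $\theta$, and
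\[
\mathcal M_\Om f=\int_{\Sp}|\Om(\theta)|\,M_\theta f\,d\theta .
\]
Then $r^{-d}\int_{|z|<r}|\Om(z)f(x-z)|\,dz\lc\mathcal M_\Om f(x)$ and $\|\mathcal M_\Om f\|_2\lc\|\Om\|_1\|f\|_2$. By subadditivity every modulus satisfies
\begin{equation}\label{e:mod}
\om(u)\min(1,t/u)\le2\om(t)\qquad(t,u>0).
\end{equation}
In particular $\min(1,t)\lc\om(t)$.

\section{Proof of Theorem \ref{t:main}}\label{s:2}

By homogeneity we assume in Sections \ref{s:2}--\ref{s:5} that $\|K\|$, $\|\Om\|_{L\log L}$ and the given $L^2$ bound are at most $1$. The theorem follows from the next statement, in which no $L^2$ bound is assumed.

\begin{proposition}\label{p:bad}
Let $\mathcal Q$ be a finite family of disjoint dyadic cubes and $\Sigma=\sum_{Q\in\mathcal Q}|Q|$. Let $b=\sum_Qb_Q$, where $b_Q$ vanishes outside $Q$, $\int b_Q=0$ and $\|b_Q\|_1\le|Q|$. For $1<\rho<\infty$ there is $C=C(d,\om_1,\om_2,\rho)$ such that $|\{V_\rho b>C\}|\le C\Sigma$.
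\end{proposition}

To deduce the theorem it suffices to prove $|\{|\mathcal Tf|>C'\}|\lc\|f\|_1$ for one constant $C'$. The Calder\'on--Zygmund decomposition at level $2^{-d-1}$ gives $f=g+b$, with $\|g\|_2^2\le\|f\|_1$ and $b=\sum b_Q$ as in the proposition, except that the family may be countable. Also $\sum|Q|\lc\|f\|_1$. The function $g$ is handled by the $L^2$ hypothesis and Chebyshev's inequality.

Let $b^{(N)}$ be the partial sums of $b$. By Fubini's theorem, for a.e.\ $x$ the integrals $T^tb(x)$ converge absolutely for all $t>0$. Hence $V_\rho b\le\liminf_NV_\rho b^{(N)}$ a.e., and the proposition extends to $b$ by Fatou's lemma. Since $T^tb\to0$ as $t\to\infty$, we have $T_*b\le V_2b$. Also $\mathcal J_\sigma f\le2\mathcal J_{\sigma/2}g+2V_2b$. This settles $V_\rho$, $T_*$ and $\mathcal J_\sigma$. For $T$ we take $f\in L^1\cap L^2$. Then $Tb^{(N)}\to Tb$ in $L^2$, and $|Tb^{(N)}|\le V_2b^{(N)}$ a.e.\ outside $\bigcup\overline Q$. We conclude by Fatou's lemma along a subsequence.

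\subsection{Decomposition of the operator}
Choose a smooth radial $\phi\ge0$, supported in $\{1/2\le|z|\le2\}$, with $\sum_j\phi(2^{-j}z)=1$ for $z\neq0$. Choose a smooth $0\le\tilde\phi\le1$, supported in $\{1/4\le|z|\le4\}$, which equals $1$ on the support of $\phi$. Put
\[
k_j(z)=\Om(z)|z|^{-d}\phi(2^{-j}z),\qquad A_j(x,y)=|x-y|^dK(x,y)\tilde\phi(2^{-j}(x-y)).
\]
By \eqref{e:K} and \eqref{e:mod}, for all $x,x',y,y'$,
\begin{equation}\label{e:A}
|A_j|\le1,\qquad|A_j(x,y)-A_j(x',y')|\lc\om_1(2^{-j}|x-x'|)+\om_2(2^{-j}|y-y'|).
\end{equation}
Let $T_j$ have kernel $k_j(x-y)A_j(x,y)$, and let $T_j^t$ be its truncation to $|x-y|>t$. Thus $T^t=\sum_jT_j^t$.

Fix $b$ as in Proposition \ref{p:bad} and set $B_k=\sum_{\ell(Q)=2^k}b_Q$. The cubes being disjoint, every measurable set $E$ satisfies
\begin{equation}\label{e:geo}
\sum_{i\le k}\int_E|B_i|\le\big|\{x:\dist(x,E)\le\sqrt d\,2^k\}\big| .
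\end{equation}
Let $n_0=(2d+6)(d+6)$ and $E^*=\bigcup_Q2^{n_0+3}Q$. Then $|E^*|\lc\Sigma$ and
\begin{equation}\label{e:sum}
T^tb(x)=\sum_{n\ge n_0}\sum_jT_j^tB_{j-n}(x),\qquad x\notin E^*.
\end{equation}

Fix $0<\eps<1$ with $(1-\eps)(\rho-1)>2\eps$. For $n\ge n_0$ define
\[
s=s_n=\lfloor n/n_0\rfloor,\qquad\tau=\tau_n=2^{-s},\qquad\Om_n=\Om\,\one_{\{|\Om|\le\tau^{-\eps}\}},
\]
and let $k_j^n$ be defined as $k_j$ with $\Om_n$ in place of $\Om$. The number of $n$ with $\tau_n^{-\eps}<|\Om(\theta)|$ is $\lc\log(e+|\Om(\theta)|)$. Therefore
\begin{equation}\label{e:tail}
\sum_{n\ge n_0}\|\Om-\Om_n\|_1\lc1 .
\end{equation}
We freeze the variable $y$ of $A_j$ on cubes of side $2^{j-s}$, and mollify in $x$ at scale $2^{j-n^2}$. Namely, for $S\in\mathcal D_{j-s}$ let $a^n_{j,S}=P_{j-n^2}[A_j(\cdot,c_S)]$, and put
\[
G_j^{n,t}(x)=\sum_{S\in\mathcal D_{j-s}}a^n_{j,S}(x)\int_{S\cap\{|x-y|>t\}}k_j^n(x-y)B_{j-n}(y)\,dy,\qquad G_j^n=G_j^{n,0}.
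\]
We record that
\begin{equation}\label{e:a}
|a^n_{j,S}|\le1,\qquad|a^n_{j,S}(x)-a^n_{j,S}(x')|\lc\om_1(2^{-j}|x-x'|),\qquad|\nabla a^n_{j,S}|\lc2^{n^2-j}.
\end{equation}

\subsection{Three key estimates}
All variation norms below are taken in $t$. The first lemma controls the error of the approximation.

\begin{lemma}\label{l:app}
The function $R_1=\sum_{n\ge n_0}\sum_j\|T_j^tB_{j-n}-G_j^{n,t}\|_{V_1}$ satisfies $\|R_1\|_1\lc\Sigma$.
\end{lemma}

The second lemma removes the low frequencies. It is the only place where the full strength of \eqref{e:sq} is used.

\begin{lemma}\label{l:low}
The function $R_2=\sum_{n\ge n_0}\sum_j|P_{j-n/8}G_j^n|$ satisfies $\|R_2\|_1\lc\Sigma$.
\end{lemma}

The third lemma concerns the remainder
\[
F_n^t=\sum_jG_j^{n,t}-\sum_{j:\,2^j>t}P_{j-n/8}G_j^n .
\]

\begin{lemma}\label{l:max}
For each $n\ge n_0$ there is a set $E_n$ with $|E_n|\lc\tau_n^\eps\Sigma$, outside which
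\[
\sup_{t>0}|F_n^t|\lc\tau_n^{1-\eps}\qquad\text{and}\qquad\|F_n^t\|_{V_1}\lc\tau_n^{-2\eps}.
\]
\end{lemma}

\subsection{Proof of Proposition \ref{p:bad}}
By \eqref{e:sum}, outside $E^*$ we have
\[
V_\rho b\le R_1+R_2+\sum_{n\ge n_0}\|F_n^t\|_{V_\rho}.
\]
Outside $E_n$, Lemma \ref{l:max} gives
\[
\|F_n^t\|_{V_\rho}^\rho\le\big(2\sup_t|F_n^t|\big)^{\rho-1}\|F_n^t\|_{V_1}\lc\tau_n^{(1-\eps)(\rho-1)-2\eps}.
\]
The last exponent is positive, and $\tau_n$ decays geometrically. So $V_\rho b\lc1$ outside $E^*\cup\{R_1+R_2>1\}\cup\bigcup_nE_n$. By the three lemmas this set has measure $\lc\Sigma$. \qed

\section{Proofs of Lemmas \ref{l:app} and \ref{l:low}}\label{s:3}

\subsection{Proof of Lemma \ref{l:app}}
For $y\in S$, \eqref{e:A} gives
\[
|A_j(x,y)-a^n_{j,S}(x)|\lc\om_1(2^{-n^2})+\om_2(\tau_n).
\]
The $V_1$ norm of a truncated integral is at most the integral of the absolute value of the integrand. Hence
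\[
\|R_1\|_1\lc\sum_{n\ge n_0}\big(\|\Om-\Om_n\|_1+\om_1(2^{-n^2})+\om_2(\tau_n)\big)\sum_j\|B_{j-n}\|_1 .
\]
By \eqref{e:cond} and monotonicity $\om_1(2^{-N})\lc1/N$, so $\om_1(2^{-n^2})\lc n^{-2}$. The other two terms are summable by \eqref{e:tail} and the Dini condition on $\om_2$. \qed

\subsection{Proof of Lemma \ref{l:low}}
For $p\ge0$ let $m_p$ be obtained by averaging $k_0$ over the dyadic cubes of side $2^{-2^p}$, and put $\Delta_p=m_{p+1}-m_p$. Then $(m_p)$ is a martingale on $[-2,2)^d$ which converges to $k_0$ in $L^1$. Davis' inequality \cite{Dav} bounds the $L^1$ norm of the square function of any martingale by a constant times that of its maximal function. Together with Minkowski's inequality and Doob's $L\log L$ inequality, it yields
\begin{equation}\label{e:davis}
\Big(\sum_p\|\Delta_p\|_1^2\Big)^{1/2}\le\Big\|\Big(\sum_p|\Delta_p|^2\Big)^{1/2}\Big\|_1\lc\big\|\sup_p|m_p|\big\|_1\lc1 .
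\end{equation}
Define
\[
\gamma_n=2^{-n/8}+\sum_{p:\,2^p>n/4}\om_1(2^{-2^p})\|\Delta_p\|_1 .
\]
By the Cauchy--Schwarz inequality, \eqref{e:cond} and \eqref{e:davis},
\begin{equation}\label{e:gam}
\sum_{n\ge n_0}\gamma_n\lc1+\sum_p2^p\om_1(2^{-2^p})\|\Delta_p\|_1\lc1 .
\end{equation}

A cube $Q\in\mathcal Q$ of side $2^{j-n}$ lies in a single $S\in\mathcal D_{j-s}$. Its contribution to $G_j^n$ is $a\cdot(k_j^n*b_Q)$ with $a=a^n_{j,S}$. Replacing $k_j^n$ by $k_j$ costs $O(\|\Om-\Om_n\|_1|Q|)$ in $L^1$. In view of \eqref{e:tail} and \eqref{e:gam}, it is enough to prove
\begin{equation}\label{e:low}
\|P_{j-n/8}(a\cdot(k_j*b_Q))\|_1\lc\gamma_n\|b_Q\|_1 .
\end{equation}

By dilation we may take $j=0$. Let $\|g\|_\infty\le1$ and $u=a\,P_{-n/8}g$. By \eqref{e:a},
\[
|u|\le1,\qquad|u(x)-u(x')|\lc\om_1(|x-x'|)+2^{n/8}|x-x'| .
\]
Since $b_Q$ has mean zero,
\[
\int g\,P_{-n/8}(a\cdot(k_0*b_Q))=\int_Qb_Q(y)\int u(x)\big(k_0(x-y)-k_0(x-c_Q)\big)\,dx\,dy .
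\]
Choose $p_0$ with $n/4<2^{p_0}\le n/2$, and insert $k_0=m_{p_0}+\sum_{p\ge p_0}\Delta_p$ in the inner integral. The function $m_{p_0}$ is constant on dyadic cubes of side $2^{-2^{p_0}}\ge2^{-n/2}$, and $|y-c_Q|\lc2^{-n}$. So
\[
\|m_{p_0}(\cdot-y)-m_{p_0}(\cdot-c_Q)\|_1\lc2^{-n/2}.
\]
The function $\Delta_p$ has mean zero on each dyadic cube of side $2^{-2^p}$. So for every $z\in\R^d$
\[
\Big|\int u(x)\Delta_p(x-z)\,dx\Big|\lc\big(\om_1(2^{-2^p})+2^{n/8-2^p}\big)\|\Delta_p\|_1 .
\]
Summing over $p\ge p_0$, we see that the inner integral is $O(\gamma_n)$. This proves \eqref{e:low}. \qed

\section{Proof of Lemma \ref{l:max}}\label{s:4}

Fix $n\ge n_0$ and put
\[
\delta=2^{-n/(2d+6)},\qquad\text{so that}\qquad\delta^{-d-2}2^{-n/2}=\delta,\quad2^{-n/8}\le\delta\le\tau^{d+6}.
\]
We normalize by writing $\Theta=\tau^\eps\Om_n$, $\tilde k_j=\tau^\eps k_j^n$, $G_j^t=\tau^\eps G_j^{n,t}$, $G_j=\tau^\eps G_j^n$ and $F^t=\tau^\eps F_n^t$. Then $|\Theta|\le1$ and $|\tilde k_j|\lc2^{-jd}$. We must show that $\sup_t|F^t|\lc\tau$ and $\|F^t\|_{V_1}\lc\tau^{-\eps}$ outside a set of measure $\lc\tau^\eps\Sigma$.

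\subsection{High frequencies}
The following lemma is Seeger's argument \cite{See}, with the dependence on the amplitude made explicit.

\begin{lemma}\label{l:high}
Let $R\ge1$ and $m\ge n/2$. Let $a_j(x,y)$ be measurable, with $|a_j|\le1$ and $\Lip a_j(\cdot,y)\le R2^{-j}$ for all $y$. Put $W_j(x)=\int\tilde k_j(x-y)a_j(x,y)B_{j-n}(y)\,dy$. Then
\[
\sum_j(I-P_{j-m})W_j=X+Y,\qquad\|X\|_2^2\lc\delta\Sigma,\quad\|Y\|_1\lc\delta^{-d-2}R\,2^{-m}\Sigma .
\]
\end{lemma}

\begin{proof}
Let $\{e_\nu\}$ be a maximal $\delta$-separated subset of $\Sp$; it has $O(\delta^{1-d})$ elements. Partition $\Sp$ into measurable sets $O_\nu\subset\{|\theta-e_\nu|\le\delta\}$, and define $W_j^\nu$ as $W_j$ with $\Theta\one_{O_\nu}$ in place of $\Theta$. Let $0\le\Phi\le1$ be smooth, equal to $1$ on $[-2,2]$ and supported in $[-4,4]$. Let $\Pi_\nu$ be the Fourier multiplier operator with symbol $\Phi_\nu(\xi)=\Phi(\inn{e_\nu}{\xi}/(\delta|\xi|))$. Set
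\[
X=\sum_\nu\Pi_\nu\sum_j(I-P_{j-m})W_j^\nu,\qquad Y=\sum_\nu\sum_j(I-\Pi_\nu)(I-P_{j-m})W_j^\nu .
\]

\emph{Estimate of $X$.} Since $2^{-m}\le\delta$, we have $|(I-P_{j-m})W_j^\nu|\lc h_j^\nu*|B_{j-n}|$. Here $h_j^\nu=2^{-jd}\one_{L_j^\nu}$ and
\[
L_j^\nu=\{x:|\inn x{e_\nu}|\le2^{j+2},\ |x-\inn x{e_\nu}e_\nu|\le\delta2^{j+2}\}.
\]
For $i\le j$ we have $h_j^\nu*h_i^\nu\lc\delta^{d-1}2^{-jd}\one_{2L_j^\nu}$. As $2^{-n}\le\delta$, \eqref{e:geo} shows that $\sum_{i\le j}h_j^\nu*h_i^\nu*|B_{i-n}|\lc\delta^{2(d-1)}$ everywhere. Hence
\[
\Big\|\sum_jh_j^\nu*|B_{j-n}|\Big\|_2^2\le2\sum_j\int|B_{j-n}|\sum_{i\le j}h_j^\nu*h_i^\nu*|B_{i-n}|\lc\delta^{2(d-1)}\Sigma .
\]
For fixed $\xi\ne0$, $\Phi_\nu(\xi)\neq0$ only if $e_\nu$ lies within $4\delta$ of $\xi^\perp$, which happens for $O(\delta^{2-d})$ indices $\nu$. Plancherel's theorem and the Cauchy--Schwarz inequality now give $\|X\|_2^2\lc\delta^{2-d}\delta^{1-d}\delta^{2(d-1)}\Sigma=\delta\Sigma$.

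\emph{Estimate of $Y$.} In polar coordinates,
\[
W_j^\nu=\int\!\!\int_{O_\nu}\mu_{j,y,\theta}\,\Theta(\theta)B_{j-n}(y)\,d\theta\,dy,
\]
where $\mu=\mu_{j,y,\theta}$ is the measure on the ray $\{y+r\theta:r>0\}$ with density $\varrho(r)=r^{-1}\phi(2^{-j}r\theta)a_j(y+r\theta,y)$. Let $\mu'$ be the measure on the same ray with density $\varrho'$. Its total variation is $\lc R2^{-j}$, and $\widehat{\mu'}(\xi)=i\inn\theta\xi\widehat\mu(\xi)$. Thus $(I-\Pi_\nu)(I-P_{j-m})\mu=\mathcal F^{-1}\psi*\mu'$, where
\[
\psi(\xi)=\frac{(1-\Phi_\nu(\xi))(1-\widehat\eta(2^{j-m}\xi))}{i\inn\theta\xi}.
\]
For $\theta\in O_\nu$ we have $|\inn\theta\xi|\ge\delta|\xi|$ on the support of $1-\Phi_\nu$. Also $1-\widehat\eta$ vanishes to second order at $0$. So for $|\xi|\approx2^{l+m-j}$, $l\in\Z$,
\[
|\partial^\alpha\psi(\xi)|\lc\delta^{-1-|\alpha|}|\xi|^{-1-|\alpha|}\min(1,4^l),\qquad|\alpha|\le d+1 .
\]
We split $\psi$ by a smooth dyadic partition of unity and integrate by parts $d+1$ times in each piece. This gives
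\[
\|\mathcal F^{-1}\psi\|_1\lc\delta^{-d-2}2^{j-m}\sum_l2^{-l}\min(1,4^l)\lc\delta^{-d-2}2^{j-m}.
\]
Therefore $\|(I-\Pi_\nu)(I-P_{j-m})\mu\|_1\lc\delta^{-d-2}R2^{-m}$. It remains to integrate in $\theta$ and $y$ and to sum in $\nu$ and $j$.
\end{proof}

\subsection{A square function estimate}
Put
\[
\Gamma_j=\sum_{S\in\mathcal D_{j-s}}|\tilde k_j*(\one_SB_{j-n})|,
\]
so that $|G_j|\le\Gamma_j$.

\begin{lemma}\label{l:sq}
We have $\sum_j\|\Gamma_j\|_2^2\lc\tau^6\Sigma$, and $|G_j^t|\le\Gamma_j+C\tau$ for all $j$ and $t$.
\end{lemma}

\begin{proof}
Fix $j$ and $S$, and consider the subfamily of cubes $Q\subset S$ of side $2^{j-n}$. Let $\Sigma_{j,S}$ be their total measure, and let $W=\tilde k_j*(\one_SB_{j-n})$. The cancellation of the $b_Q$ gives
\[
\|P_{j-n/2}W\|_1\lc\|P_{j-n/2}(\one_SB_{j-n})\|_1\lc2^{-n/2}\Sigma_{j,S}.
\]
Apply Lemma \ref{l:high} to the subfamily, with $a_j=1$, $R=1$ and $m=n/2$. We obtain $W=X+Y'$ with $\|X\|_2^2+\|Y'\|_1\lc\delta\Sigma_{j,S}$. By \eqref{e:geo}, $\|W\|_\infty\lc1$. From $\|W\|_2^2\le\|W\|_2\|X\|_2+\|W\|_\infty\|Y'\|_1$ we conclude that $\|W\|_2^2\lc\delta\Sigma_{j,S}$. At any point only $O(\tau^{-d})$ terms of $\Gamma_j$ are nonzero. So $\sum_j\|\Gamma_j\|_2^2\lc\tau^{-d}\delta\Sigma\le\tau^6\Sigma$.

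For the second assertion we may assume $t\le2^{j+1}$. The cubes $S$ which do not meet the sphere $\{y:|x-y|=t\}$ contribute at most $\Gamma_j(x)$ to $|G_j^t(x)|$. The others have total measure $\lc\tau2^{jd}$. Since $\int_S|B_{j-n}|\le|S|$, they contribute $O(\tau)$.
\end{proof}

\subsection{Sums with variable coefficients}
Write $H_j=(I-P_{j-n/8})G_j$.

\begin{lemma}\label{l:chi}
If $|\chi_j|\le1$ and $\Lip\chi_j\lc\tau^{-1}2^{-j}$ for all $j$, then
\[
\Big|\Big\{\Big|\sum_j\chi_jH_j\Big|>\tau\Big\}\Big|\lc\tau^3\Sigma .
\]
\end{lemma}

\begin{proof}
Let $m=2n^2$. Then $\sum_j\chi_jH_j$ equals
\[
\sum_j(I-P_{j-m})(\chi_jG_j)+\sum_j(P_{j-m}-P_{j-n/8})(\chi_jG_j)+\sum_j\big(P_{j-n/8}(\chi_jG_j)-\chi_jP_{j-n/8}G_j\big).
\]
To the first sum we apply Lemma \ref{l:high} with $a_j(x,y)=\chi_j(x)\sum_Sa^n_{j,S}(x)\one_S(y)$. By \eqref{e:a} we can take $R\approx2^{n^2}$. So this sum is $X+Y$ with $\|X\|_2^2+\|Y\|_1\lc\delta\Sigma\le\tau^6\Sigma$.

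For the second sum, note that $\sum_j|\widehat\eta(2^{j-m}\xi)-\widehat\eta(2^{j-n/8}\xi)|^2\lc m$ for all $\xi$. By Plancherel's theorem, the Cauchy--Schwarz inequality and Lemma \ref{l:sq}, the square of its $L^2$ norm is $\lc m\sum_j\|\Gamma_j\|_2^2\lc n^2\tau^6\Sigma\lc\tau^5\Sigma$.

The third sum has $L^1$ norm at most $\sum_j2^{j-n/8}\Lip(\chi_j)\|G_j\|_1\lc\tau^{-1}\delta\Sigma\le\tau^5\Sigma$. Chebyshev's inequality finishes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{l:max}}
Fix $w\in C_c^\infty(\R^d)$ with $w\ge\one_{\{|x|\le3\}}$. Put
\[
u_j=2^{-jd}w(2^{-j}\cdot)*|B_{j-n}|,\qquad U_j=\sum_{i\ge j}u_i,\qquad U=\sum_iu_i .
\]
Then $\|U\|_1\lc\Sigma$, and $|G_j|$, $|P_{j-n/8}G_j|$ and $\|G_j^t\|_{V_1}$ are all $\lc u_j$. In particular
\begin{equation}\label{e:U}
|H_j|\lc u_j,\qquad\|F^t\|_{V_1}\lc U .
\end{equation}
By \eqref{e:geo} we have $|\nabla u_i|\lc2^{-i}$, and hence $|\nabla U_j|\lc2^{-j}$.

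Let $\chi$ be equal to $1$ on $(-\infty,0]$, to $0$ on $[1,\infty)$, and linear in between. For integers $0\le q\le\tau^{-2}$ define
\[
Z_q=\sum_j\chi(\tau^{-1}U_j-q)\,H_j ,
\]
and let
\[
E_n=\{U>\tau^{-\eps}\}\cup\{\sup_j\Gamma_j>\tau\}\cup\bigcup_{q}\{|Z_q|>\tau\}.
\]
Lemma \ref{l:chi} applies to each $Z_q$. Together with Lemma \ref{l:sq} it gives $|E_n|\lc(\tau^\eps+\tau^4+\tau)\Sigma\lc\tau^\eps\Sigma$.

Fix $x\notin E_n$; all functions below are evaluated at $x$. The bound for $\|F^t\|_{V_1}$ follows from \eqref{e:U}. Given $l\in\Z$, let $q=\lceil U_l/\tau\rceil\le\tau^{-2}$. For $j\ge l$ we have $U_j\le U_l$, so the coefficient of $H_j$ in $Z_q$ is $1$. For $j<l$ it vanishes unless $U_j<U_l+2\tau$, and the sum of $u_j$ over these indices is at most $2\tau$. By \eqref{e:U},
\[
\Big|\sum_{j\ge l}H_j\Big|\le|Z_q|+C\tau\lc\tau .
\]
Finally,
\[
F^t=\sum_{2^j>t}H_j+\sum_j\big(G_j^t-\one_{\{2^j>t\}}G_j\big).
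\]
Only indices with $2^{j-1}<t<2^{j+1}$ contribute to the last sum, and each contributes $O(\tau)$ by Lemma \ref{l:sq}. Thus $\sup_t|F^t|\lc\tau$. This proves Lemma \ref{l:max}, and with it Theorem \ref{t:main}. \qed

\section{Proof of Theorem \ref{t:cot}}\label{s:5}

A Dini modulus satisfies \eqref{e:sq}. By Theorem \ref{t:main} it therefore suffices to prove $\|T_*f\|_2\lc\|f\|_2$, and by Fatou's lemma we may assume that $f$ has compact support. We follow the scheme of Cotlar's inequality, as used for rough convolution kernels in \cite{DR}. The next lemma takes the place of the Fourier transform estimates available there.

\begin{lemma}\label{l:cot}
For $f\in L^2(\R^d)$ we have $\sum_{m\ge1}\big\|\sup_j|(I-P_{j-m})T_jf|\big\|_2\lc\|f\|_2$.
\end{lemma}

\begin{proof}
Fix $m$ and write $f=g_j+h_j$ with $g_j=P_{j-m/2}f$. We have $|g_j|+|h_j|\lc Mf$, and $|g_j(y)-g_j(y-v)|\lc2^{-m/2}Mf(y)$ for $|v|\le2^{j-m}$. In the formula $T_jg_j(x)=\int k_j(z)A_j(x,x-z)g_j(x-z)\,dz$ the rough factor does not depend on $x$. So \eqref{e:A} gives
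\begin{equation}\label{e:g}
|(I-P_{j-m})T_jg_j|\lc\big(\om_1(2^{-m})+\om_2(2^{-m})+2^{-m/2}\big)\mathcal M_\Om Mf .
\end{equation}

Next, $T_jh_j=\int_{\Sp}\Om(\theta)Y_{j,\theta}\,d\theta$, where
\[
Y_{j,\theta}(x)=\int_\R\varrho(r)h_j(x-r\theta)\,dr,\qquad\varrho(r)=\one_{\{r>0\}}r^{-1}\phi(2^{-j}r\theta)A_j(x,x-r\theta).
\]
Here $|\varrho|\lc2^{-j}$ and $|\varrho(r)-\varrho(r')|\lc2^{-j}\om_2(2^{-j}|r-r'|)$. Let $D_{j,\theta}h(x)$ be the mean of $h(x-r\theta)$ over $|r|\le2^{j-m/4}$. Write $h_j=(h_j-D_{j,\theta}h_j)+D_{j,\theta}h_j$, and in the first term move the averaging onto $\varrho$. Besides the trivial bound $|Y_{j,\theta}|\lc M_\theta Mf$, we obtain
\begin{equation}\label{e:Y}
|Y_{j,\theta}|\lc\om_2(2^{-m/4})M_\theta Mf+M_\theta D_{j,\theta}h_j .
\end{equation}
The multiplier of $D_{j,\theta}$ is at most $\min(1,|2^{j-m/4}\inn\theta\xi|^{-1})$ in absolute value. The integral of its square over $\Sp$ is $\lc(2^{j-m/4}|\xi|)^{-1}$. Moreover
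\[
\sum_j(2^{j-m/4}|\xi|)^{-1}\min(1,2^{j-m/2}|\xi|)^2\lc2^{-m/4}.
\]
Hence $\int_{\Sp}\sum_j\|M_\theta D_{j,\theta}h_j\|_2^2\,d\theta\lc2^{-m/4}\|f\|_2^2$ by Plancherel's theorem. We use the trivial bound where $|\Om(\theta)|>2^{m/16}$ and \eqref{e:Y} elsewhere. This gives
\begin{equation}\label{e:h}
\big\|\sup_j|T_jh_j|\big\|_2\lc\Big(\int_{\{|\Om|>2^{m/16}\}}|\Om|+\om_2(2^{-m/4})+2^{-m/16}\Big)\|f\|_2 .
\end{equation}
Finally $|(I-P_{j-m})T_jh_j|\lc M(\sup_i|T_ih_i|)$ a.e., and the coefficients in \eqref{e:g} and \eqref{e:h} are summable in $m$.
\end{proof}

Put $T_{>l}=\sum_{j>l}T_j$. Then $T_*f\le\sup_l|T_{>l}f|+C\mathcal M_\Om f$, and
\[
T_{>l}f=P_lTf-P_l(T-T_{>l})f+\sum_{m\ge1}(I-P_l)T_{l+m}f .
\]
The first term is $\lc MTf$, and the supremum in $l$ of the third is controlled by Lemma \ref{l:cot}. For the second, fix $x$ and let $f_0$ be the restriction of $f$ to $B(x,2^{l+3})$. On $B(x,2^l)$ we have
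\[
(T-T_{>l})f=Tf_0-\sum_{l<j\le l+5}T_jf_0\qquad\text{a.e.}
\]
The $T_j$ are uniformly bounded on $L^1$, and $T$ is bounded on $L^{3/2}$ by Theorem \ref{t:main} and interpolation. Hence $|P_l(T-T_{>l})f(x)|\lc(M|f|^{3/2}(x))^{2/3}$. All these majorants have $L^2$ norm $\lc\|f\|_2$. \qed

\section{Proof of Theorem \ref{t:sharp}}\label{s:6}

In this section implicit constants may also depend on $\Om$ and $\om$, but not on the parameters $n,N,J,L$. Let $Q_0=[0,1)^d$ and $o=(\frac13,\dots,\frac13)$. A dyadic cube of side $r\le1$ containing $o$ contains the open ball $B(o,r/3)$.

It is enough to construct kernels $K_N$, supported in $Q_0\times Q_0$ and vanishing near the diagonal, which satisfy the asserted upper bounds uniformly in $N$, while the relevant weak type norms are unbounded. Indeed, we may then take
\[
K(x,y)=\sum_NK_N(x-2Ne_1,y-2Ne_1),\qquad e_1=(1,0,\dots,0).
\]
For fixed $x$, or for fixed $y$, at most one term is nonzero. So the upper bounds are inherited, and for $f\in L^1+L^2$ the integral \eqref{e:T} converges absolutely a.e.

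\subsection{Repetition of a block}
A \emph{block} is a Lipschitz function $\kappa$ with compact support in $\{(x,y)\in(0,1)^{2d}:x\ne y\}$. The operator $S$ with kernel $\Om(x-y)\kappa(x,y)$ is compact on $L^2(Q_0)$: approximating $\Om$ in $L^1$ by bounded functions exhibits it as a norm limit of Hilbert--Schmidt operators.

For a dyadic cube $R\subset Q_0$ let $\pi_R:R\to Q_0$ be the natural translation and dilation. Given $L\ge1$ and any operator $S$ on $L^2(Q_0)$, define $S^{(i)}$ by
\[
S^{(i)}f=\big(S(f\circ\pi_R^{-1})\big)\circ\pi_R\qquad\text{on each }R\subset Q_0\text{ with }\ell(R)=2^{-iL}.
\]
Then $\|S^{(i)}\|_{2\to2}=\|S\|_{2\to2}$. If $S$ comes from a block, $S^{(i)}$ has kernel $\Om(x-y)\kappa^{(i)}(x,y)$, where $\kappa^{(i)}=|R|^{-1}\kappa(\pi_Rx,\pi_Ry)$ on each $R\times R$ and $\kappa^{(i)}=0$ elsewhere. Our kernels and operators will be
\begin{equation}\label{e:rep}
K_N=\sum_{i=0}^{J-1}\kappa^{(i)},\qquad T=\sum_{i=0}^{J-1}S^{(i)} .
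\end{equation}
We choose $\kappa$ and $J$ first, depending on $N$, and then take $L$ large. For large $L$ the ranges of $|x-y|$ on the supports of different $\kappa^{(i)}$ are separated by a factor at least $10$. Then each inequality in \eqref{e:K} involves only one $i$, so $\|K_N\|\le\|\kappa\|$. Also, every truncation of $T$ is a sum $\sum_{i<m}S^{(i)}$ plus a truncation of the single operator $S^{(m)}$.

\begin{lemma}\label{l:L2}
Let $S$ be compact on $L^2(Q_0)$, with $S1=0$ and $\int Sf=0$ for all $f$. For fixed $J$ and all large $L$,
\[
\Big\|\max_{m\le J}\Big|\sum_{i<m}S^{(i)}f\Big|\Big\|_2\le(2\|S\|_{2\to2}+1)\|f\|_2 .
\]
\end{lemma}

\begin{proof}
Let $\E_k$ be the averaging over dyadic cubes of side $2^{-k}$. Since $S=(I-\E_0)S(I-\E_0)$ is compact, $S_L=(\E_L-\E_0)S(\E_L-\E_0)$ satisfies $\|S-S_L\|_{2\to2}\le1/J$ for large $L$. We have $S_L^{(i)}=D_iS^{(i)}D_i$ with $D_i=\E_{(i+1)L}-\E_{iL}$. So the functions $S_L^{(i)}f$ are martingale differences, of norm at most $\|S\|_{2\to2}\|D_if\|_2$. Now apply Doob's inequality.
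\end{proof}

\begin{lemma}\label{l:lln}
Let $\kappa$ be a block with $S1=0$, and let $h(x)=\Om(x-o)\kappa(x,o)$. Suppose that $\lambda|\{|h|>\lambda\}|\le C_0$ for all $\lambda>0$, where $C_0\ge1$. For fixed $J$ and all large $L$, the operator in \eqref{e:rep} satisfies
\[
\|T\|_{L^1\to L^{1,\infty}}\ge\frac14\Big|\int_{\{|h|\le J\}}h\Big|-5C_0^2 .
\]
\end{lemma}

\begin{proof}
The map $y\mapsto\Om(\cdot-y)\kappa(\cdot,y)$ is continuous into $L^1$. Hence $T$ acts on finite sums $\mu$ of point masses, and $T(P_k\mu)\to T\mu$ in $L^1$ as $k\to-\infty$. Take the probability measure
\[
\mu=\sum_{i=0}^{J-1}\mu_i,\qquad\mu_i=\frac1J\sum_{R\subset Q_0,\ \ell(R)=2^{-iL}}|R|\,\delta_{\pi_R^{-1}o}.
\]
If $i'<i$, then $S^{(i)}\mu_{i'}$ is supported in a set of measure at most $2^{-Ld}$. If $i'>i$, then $JS^{(i)}\mu_{i'}$ is, on each cube of side $2^{-iL}$, a rescaled Riemann sum of mesh at most $2^{-L}$ for the $L^1$-valued integral $S1=0$. In both cases $S^{(i)}\mu_{i'}\to0$ in measure as $L\to\infty$. The diagonal terms are $S^{(i)}\mu_i(x)=J^{-1}h(2^{iL}x)$, $x\in Q_0$, where $h$ is extended periodically.

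We now use the truncation argument from the weak law of large numbers. All integrals are over $Q_0$. Let $h'=h\one_{\{|h|\le8C_0J\}}$. Outside a set of measure $1/8$ we have $h(2^{iL}x)=h'(2^{iL}x)$ for all $i<J$. The hypothesis on $h$ also gives
\[
\|h'\|_2^2\le16C_0^2J,\qquad\Big|\int h'-\int_{\{|h|\le J\}}h\Big|\le8C_0^2 .
\]
The functions $h'(2^{iL}\cdot)-\int h'$ become orthogonal as $L\to\infty$, as one sees from their Fourier series. Therefore
\[
\limsup_{L\to\infty}\Big\|\frac1J\sum_ih'(2^{iL}\cdot)-\int h'\Big\|_2^2\le16C_0^2 .
\]
For large $L$, the function inside the norm is thus at most $10C_0$ in absolute value outside a set of measure $1/4$. Altogether $|T\mu-\int_{\{|h|\le J\}}h|\le19C_0^2$ on a set of measure $1/2$. For $k$ sufficiently negative the same holds for $T(P_k\mu)$, with $20C_0^2$, on a set of measure $1/4$.
\end{proof}

\subsection{A general construction}

\begin{lemma}\label{l:con}
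Let $\Om\in L^1(\Sp)$ and let $\om_1,\om_2$ be moduli. Let $\kappa_n$, $n\ge1$, be Lipschitz functions with compact support in $\{\frac16<|x|<\frac13\}\times\{|y|<\frac1{100}\}$ such that, uniformly in $n$,
\begin{equation}\label{e:kn}
|\kappa_n|\lc1,\qquad|\kappa_n(x,y)-\kappa_n(x',y')|\lc\om_1(|x-x'|)+\om_2(|y-y'|).
\end{equation}
Put $g_n(x)=\Om(x)\kappa_n(x,0)$ and $w_n(y)=\int\Om(x-y)\kappa_n(x,y)\,dx$. Assume that
\begin{itemize}
\item[(H1)] $\int\Om(x-y)\kappa_n(x,y)\,dy=0$ for all $x$ and $n$;
\item[(H2)] $\sum_n2^{nd}\|w_n\|_3<\infty$;
\item[(H3)] the partial sums of $\sum_n\int_{\{|g_n|\le2^{nd}\}}g_n$ are unbounded.
\end{itemize}
Then there is $K\in\K(\om_1,\om_2)$ such that $T$ and $T_*$ are bounded on $L^2$, neither is of weak type $(1,1)$, and
\begin{equation}\label{e:hor}
\sup_{x,x'}\int_{|x-y|>2|x-x'|}|K(x,y)-K(x',y)|\,dy<\infty .
\end{equation}
\end{lemma}

\begin{proof}
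Given $N$, let $J=2^{Nd}$ and $r_n=2^{n-N}$. In \eqref{e:rep} we use the block
\[
\kappa(x,y)=\sum_{n=1}^Nr_n^{-d}\kappa_n\Big(\frac{x-o}{r_n},\frac{y-o}{r_n}\Big).
\]
On the support of the $n$th term $|x-y|\approx|x-o|\approx r_n$, and for each $x$ at most one term is nonzero. It follows that $\|\kappa\|\lc1$ in $\K(\om_1,\om_2)$, and that $S^{(i)}f$ and all its truncations are $\lc\mathcal M_\Om f$ in absolute value. By (H1), $S1=0$.

\emph{Lower bound.} Here $h=\sum_{n\le N}r_n^{-d}g_n((\cdot-o)/r_n)$, with disjoint supports. Since $|h(x)|\lc|\Om(x-o)||x-o|^{-d}$, Lemma \ref{l:lln} applies with $C_0\lc1$. Moreover
\[
\int_{\{|h|\le J\}}h=\sum_{n=1}^N\int_{\{|g_n|\le2^{nd}\}}g_n .
\]
By (H3) the weak type norms of $T$ are unbounded in $N$. So are those of $T_*$, because $|Tf|\le T_*f$.

\emph{The $L^2$ bound.} Let $I_n$ be the dyadic cube of side $r_n$ containing $o$, and put
\[
S_1f=\sum_{n=1}^N\frac{\one_{I_n}}{|I_n|}\int w_n\Big(\frac{y-o}{r_n}\Big)f(y)\,dy .
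\]
Writing $\langle\cdot\rangle_A$ for the mean over $A$, we have $|S_1f|\le\sum_n\|w_n\|_3\langle|f|^{3/2}\rangle_{I_n}^{2/3}\one_{I_n}$. Let $\mathcal I_n$ be the family of all cubes $\pi_R^{-1}I_n$ with $\ell(R)=2^{-iL}$, $0\le i<J$, and assume $L>N$. If $A\in\mathcal I_n$ arises at stage $i$, the cubes of $\mathcal I_n$ from any one later stage fill the proportion $|I_n|$ of $A$, and those from earlier stages are larger than $A$. Hence
\[
\sum_{A'\in\mathcal I_n,\ A'\subset A}|A'|\le(1+J|I_n|)|A|=(1+2^{nd})|A| .
\]
The dyadic Carleson embedding theorem gives $\sum_{A\in\mathcal I_n}|A|\langle|g|\rangle_A^p\le C_p2^{nd}\|g\|_p^p$ for $p>1$. Using this with $p=4/3$ and $p=2$, and the Cauchy--Schwarz inequality, we get
\[
\sum_{A\in\mathcal I_n}|A|\langle|f|^{3/2}\rangle_A^{2/3}\langle|g|\rangle_A\lc2^{nd}\|f\|_2\|g\|_2 .
\]
By duality and (H2), $\|\sum_{i<J}|S_1^{(i)}f|\|_2\lc\|f\|_2$.

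The operator $S_0=S-S_1$ is compact and has norm $\lc1$. By the definition of $w_n$ we have $\int S_0f=0$ for all $f$. By (H1), $\int w_n=0$, so $S_01=0$. Thus Lemma \ref{l:L2} applies to $S_0$. Since
\[
T_*f\le\max_{m\le J}\Big|\sum_{i<m}S_0^{(i)}f\Big|+\sum_{i<J}|S_1^{(i)}f|+C\mathcal M_\Om f,
\]
we conclude that $\|T_*f\|_2\lc\|f\|_2$.

\emph{H\"ormander's condition.} The kernel $\kappa^{(i)}$ contributes to the integral in \eqref{e:hor} only if $2^{iL}|x-x'|<\sqrt d$. Its contribution is $\lc\min(1,\Lip(\kappa)2^{iL}|x-x'|)$. The sum over these $i$ is $\lc1+\Lip(\kappa)2^{-L}$, which is $\lc1$ for large $L$.
\end{proof}

To verify (H1) we shall use the identity
\begin{equation}\label{e:div}
\int\Om(x-y)\dv_y\big((y-x)F(y)\big)\,dy=0,\qquad F\in C_c^\infty(\R^d).
\end{equation}
It holds because, in the polar coordinates $y=x-r\theta$, the divergence equals $r^{1-d}\partial_r(r^dF)$.

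Fix smooth functions $u$ and $v$ as follows. The function $u$ is real and supported in $\{|y|<\frac1{100}\}$, with $u(0)=1$ and $\int u=0$. The function $v\ge0$ is supported in $\{\frac16<|x|<\frac13\}\setminus\{x_1=x_2=0\}$, is invariant under rotations of the $(x_1,x_2)$-plane, and has $\int v=1$.

\subsection{Proof of (i)}
Choose $p_1$ with $2^{p_1}\ge6d$, and put $\Lambda_p=2^{2^{p+p_1}}$ for $p\ge0$. By \eqref{e:cond} the sequence $2^p\om(1/\Lambda_p)$ is not in $\ell^2$. So there are $c_p\ge0$ with
\[
\sum_pc_p^2<\infty,\qquad\sum_p2^p\om(1/\Lambda_p)c_p=\infty .
\]
By a theorem of Banach \cite[Chapter XII, \S7]{Zyg}, any $\ell^2$ sequence can be prescribed as the Fourier coefficients of a continuous $2\pi$-periodic function along a lacunary set of integers. Take such a function $\Psi$ with $\widehat\Psi(\Lambda_p)=c_p$. With $\vartheta(x)=\arg(x_1+ix_2)$, let
\[
\Om(x)=\Psi(\vartheta(x))\,\frac{(x_1^2+x_2^2)^{1/2}}{|x|},
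\]
which is continuous on $\Sp$. Let $\psi$ be smooth, supported in $\{|y|<\frac1{100}\}$, and equal to $1/d$ near $0$. For $2^p\le n<2^{p+1}$ put
\[
\kappa_n(x,y)=\om(1/\Lambda_p)\,v_p(x)\dv_y\big((y-x)\psi(y)\big),\qquad v_p=e^{-i\Lambda_p\vartheta}v .
\]
By \eqref{e:mod}, \eqref{e:kn} holds with $\om_1=\om$ and $\om_2(t)=t$. Condition (H1) follows from \eqref{e:div}.

The divergence equals $d\psi(y)+\inn{y-x}{\nabla\psi(y)}$, which is $1$ at $y=0$. So the $g_n$ are uniformly bounded. Integrating first in $\vartheta$, we find $\int g_n=c\,\om(1/\Lambda_p)c_p$ with a constant $c>0$. This gives (H3).

The function $w_n$ is a sum of $d+1$ terms. Each is a uniformly bounded function of $y$ times $\int(\Om\zeta)(x-y)v_p(x)\,dx$, where $\zeta\in C_c^\infty(\R^d\setminus\{0\})$ is independent of $n$. Integration by parts in the radial variable gives
\[
|\widehat{\Om\zeta}(\xi)|\lc\int_{\Sp}(1+|\inn\theta\xi|)^{-2}\,d\theta\lc(1+|\xi|)^{-1}.
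\]
By the rotation invariance of $v$, we have $v_p=i\Lambda_p^{-1}\big(\partial_2(x_1v_p)-\partial_1(x_2v_p)\big)$. Hence $\|w_n\|_2\lc\Lambda_p^{-1}$ by Plancherel's theorem. Since $\|w_n\|_\infty\lc1$ and $\Lambda_p\ge2^{3nd}$, we obtain $\|w_n\|_3\lc\Lambda_p^{-2/3}\le2^{-2nd}$, and (H2) holds.

Lemma \ref{l:con} now gives (i). H\"ormander's condition in $x$ is \eqref{e:hor}, and in $y$ it follows from $K\in\K(\om,t)$. \qed

\subsection{Proof of (ii)}
Let $\Om\equiv1$ and $\kappa_n(x,y)=\om(16^{-n})v(x)u(16^ny)$. By \eqref{e:mod}, \eqref{e:kn} holds with $\om_1(t)=t$ and $\om_2=\om$. Condition (H1) holds since $\int u=0$, and (H2) since $\|w_n\|_3\lc2^{-4nd/3}$. The $g_n$ are uniformly bounded and $\sum_n\int g_n=\sum_n\om(16^{-n})=\infty$, which gives (H3). \qed

\subsection{Proof of (iii)}
Let $G=G_1+G_2$, where $G_1,G_2$ are real, smooth and supported in $\{\frac15<|z|<\frac3{10}\}$. We take $G_1\ge0$ radial and nonzero, and $G_2$ supported in $\{z_1<0\}$ and such that $\int\Om(z)G(z)z\,dz=0$. This is possible because $\Om=1$ on $\{z_1<0\}$ and the coordinate functions are linearly independent on any open set. Let $\psi$ be smooth, supported in $\{|y|<\frac1{100}\}$, and equal to $-y_1$ near $0$. For all $n$ put, with $z=x-y$,
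\[
\kappa_n(x,y)=\dv_y\big((y-x)G(x-y)\psi(y)\big)=\psi(y)\dv_z(zG(z))-G(z)\inn z{\nabla\psi(y)} .
\]
This is a fixed smooth function with the required support. By \eqref{e:div}, (H1) holds. By \eqref{e:div} and the choice of $G_2$, $w_n=0$, so (H2) holds.

The function $g=g_n$ equals $\Om(x)G(x)x_1$, and $\int g=0$. It is nonnegative on the cone $\{x_1>|x|/2\}$ and bounded outside it. Since $\Om\notin L\log L$, we have $\int_{\{g>1\}}g\log g=\infty$. For large $n$,
\[
\int_{\{|g|\le2^{nd}\}}g=-\int_{\{g>2^{nd}\}}g,
\]
and the sum of these terms is $-\infty$. This gives (H3). \qed

\subsection{Proof of (iv)}
Let $\Om\equiv1$. We use the block $\kappa(x,y)=2^{Nd}\tilde\kappa(2^N(x-o),2^N(y-o))$, where
\[
\tilde\kappa(x,y)=\sum_{n=1}^N\om(8^{-n})\,u(4^nx)\big(2^{-nd}v(2^{-n}y)-2^{nd}v(2^ny)\big).
\]
The $2N$ products in this sum live where $|x-y|\approx2^{n}$ or $|x-y|\approx2^{-n}$. Rescaled to $|x-y|\approx1$, each has the form $\pm\om(8^{-n})u(\Lambda x)v(y)$ with $\Lambda\le8^n$. By \eqref{e:mod}, $\|\kappa\|\lc1$ in $\K(\om,t)$. Adding the norms of the rank one operators gives $\|S\|_{2\to2}\lc\sum_n2^{-nd}2^{nd/2}\lc1$. Also $S1=0$ and $\int Sf=0$ for all $f$. By Lemma \ref{l:L2}, $\|T\|_{2\to2}\lc1$ for any $J$, once $L$ is large.

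Truncating $\tilde\kappa$ to $|x-y|>1/4$ keeps the products containing $v(2^{-n}y)$ and removes the others. Hence
\[
\int_{|x-y|>2^{-N-2}}\kappa(x,y)\,dy=\sum_{n=1}^N\om(8^{-n})u(4^n2^N(x-o))\ge\frac12\sum_{n=1}^N\om(8^{-n})=:\sigma_N
\]
for all $x$ in some dyadic cube $I_*$ containing $o$. Since $S^{(i')}1=0$ for every $i'$, truncation of $T$ at $t=2^{-iL-N-2}$ shows that $T_*\one_{Q_0}(x)\ge\sigma_N$ whenever $x\in Q_0$ and $2^{iL}x\in I_*+\Z^d$ for some $i<J$. If $2^{-L}\le\ell(I_*)$, these $J$ events are independent, and each has measure $|I_*|$. For $J\ge1/|I_*|$ their union has measure at least $1/2$. So the weak type $(p,p)$ norm of $T_*$ is at least $\sigma_N/2$. Since $\om$ is not Dini, $\sigma_N\to\infty$. \qed

\subsection{Proof of Corollary \ref{c:iff}}
Sufficiency is contained in Theorems \ref{t:main} and \ref{t:cot}. We have $L^\infty\subset X\subset L^1$, and by \eqref{e:mod} Lipschitz regularity in a variable implies regularity with any modulus. So the conditions on $\om_1$ and $\om_2$ are necessary by (i), (ii) and (iv). Suppose that $X$ contains a function $F\notin L\log L$. After a rotation, its restriction to $\{\theta_1>1/2\}$ is not in $L\log L$. Then (iii) applies to $\Om=1+|F|\one_{\{\theta_1>1/2\}}\in X$, and (a), (b) and (c) all fail. \qed

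\section{Applications of the criterion}\label{s:7}

Theorems \ref{t:main} and \ref{t:cot} go beyond Theorems A and B even for Lipschitz regular $K$. We illustrate this with commutators. Let $A$ be a real Lipschitz function on $\R^d$. The three kernels below belong to $\K(t,t)$; see \cite[Section 5]{DL}.

\subsection{Jumps and variation of the Calder\'on commutator}
Let $K(x,y)=(A(x)-A(y))|x-y|^{-d-1}$. Chen, Ding, Hong and Xiao proved the following result, with an equivalent definition of the jump function (see \cite{JSW}).

\begin{thmC}[\cite{CDHX}]
Suppose that $\Om\in L(\log L)^2(\Sp)$ is orthogonal to all polynomials of degree at most one. Then $\mathcal J_\sigma$ is bounded on $L^p$ for $1<p<\infty$, uniformly in $\sigma$. Consequently $V_\rho$ is bounded on $L^p$ for $\rho>2$.
\end{thmC}

Theorem \ref{t:main} immediately supplies the endpoint.

\begin{corollary}
Under the hypotheses of Theorem C, the operators $\mathcal J_\sigma$ are of weak type $(1,1)$ uniformly in $\sigma$, and $V_\rho$ is of weak type $(1,1)$ for $2<\rho<\infty$.
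\end{corollary}

\subsection{Higher order and general Calder\'on commutators}
The following $L^2$ bounds are Theorems D and E of \cite{DL}.

\begin{thmD}[\cite{Hof90}, \cite{CCFJR}]
The operator \eqref{e:T} is bounded on $L^2$ in each of these cases:
\begin{itemize}
\item[(i)] $K(x,y)=(A(x)-A(y))^k|x-y|^{-d-k}$ with $k\ge1$, and $\Om\in L^\infty(\Sp)$ has vanishing moments of order $k$;
\item[(ii)] $K(x,y)=F\big(\frac{A(x)-A(y)}{|x-y|}\big)|x-y|^{-d}$, where $F$ is even and real analytic on $\{|t|\le\|\nabla A\|_\infty\}$, and $\Om\in L^1(\Sp)$ is odd.
\end{itemize}
\end{thmD}

By Theorem \ref{t:cot}, no separate study of the truncations is needed for the next statement.

\begin{corollary}
In case {\rm(i)}, and in case {\rm(ii)} with $\Om\in L\log L(\Sp)$, the operator $T_*$ is of weak type $(1,1)$.
\end{corollary}

\section{Further problems}\label{s:8}

\subsection{Sharpness for variations}
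We have proved that the hypotheses of Theorem \ref{t:main} are necessary for $T$ and $T_*$. We have not shown that the operators of Section \ref{s:6} have $L^2$ bounded variations. It would be of interest to decide whether \eqref{e:sq} is also necessary in the criterion for $V_\rho$.

\subsection{A fixed rough factor}
Corollary \ref{c:iff} concerns whole classes of functions $\Om$. For a single $\Om$ less may suffice: if $\Om$ is smooth, the weak type of $T$ needs no regularity in $x$. One may ask for a description of the admissible moduli $\om_1$ in terms of $\Om$. The series in \eqref{e:gam} suggests what form it might take.

\end{document}
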